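\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\moy}[1]{\langle\,#1\,\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\sA}{\mathsf A}
\newcommand{\bA}{\mathbf A}
\newcommand{\sP}{\mathsf P}
\newcommand{\bY}{\bar Y}

\begin{document}

\begin{center}
\textbf{\Large On correlation functions of the finite open XYZ spin 1/2 chain\\[2pt] with arbitrary boundary fields}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the open XYZ spin-1/2 chain of finite length. Niccoli and Terras computed part of the elementary blocks of its correlation functions, assuming a constraint between the six boundary parameters. We remove the constraint and compute all the blocks. For arbitrary boundary fields and any simple eigenvalue of the transfer matrix, each of the $4^m$ blocks on the first $m$ sites is an $m$-fold contour integral, or an $m$-fold sum, of a product of theta functions times an $m\times m$ determinant. The only spectral input is the eigenvalue, and no Bethe equation is needed. The integral representation is extended to the homogeneous chain, where we also treat degenerate eigenvalues and thermal averages. For generic parameters, we obtain the matrix elements of all local operators between two different eigenstates.
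\end{abstract}

\tableofcontents

\section{Introduction}

Correlation functions of the open XXZ chain with longitudinal boundary fields were computed by vertex operators on the half-infinite lattice \cite{JKKKM}, and by algebraic Bethe Ansatz on the finite lattice \cite{KKMNST}. The vertex operator approach was carried over to the XYZ chain in \cite{LP,Hara}, by means of Baxter's Vertex-IRF transformation \cite{Bax}. It works directly in infinite volume. The finite open XYZ chain can be diagonalised by Separation of Variables (SoV) \cite{FN,NT24}, and a method for computing correlation functions in the SoV framework was developed for the XXX and XXZ chains in \cite{NPT,Nic21,NT22,NT23}.

Niccoli and Terras extended this method to the XYZ chain in \cite{NT25}. They introduced a basis of $4^m$ operators on the first $m$ sites. Each of them has a charge $\tilde m$, the number of gauged $B$-operators which it adds to a Bethe state. Their main result \cite[Theorem 6.1]{NT25} expresses the mean value of such an operator, called an elementary block, as an $m$-fold sum over Bethe roots. It has two restrictions:
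\begin{enumerate}
\item[(i)] the boundary parameters must satisfy a constraint, and the eigenstate must come from a solution of the corresponding Bethe equations;
\item[(ii)] the charge $\tilde m$ must vanish, which leaves $\binom{2m}{m}$ of the $4^m$ blocks.
\end{enumerate}
The removal of each of them is posed there as an open problem. Later progress concerns the XXZ chain: all blocks were obtained in \cite{NT26} for one special value of the field at the first site, and the boundary one-point functions were obtained in \cite{BBR} for unconstrained fields.

Here we remove both restrictions for the XYZ chain. Theorem~\ref{th-main} gives every block, for every $m\le N$, for arbitrary boundary fields and for every simple eigenvalue of the transfer matrix of the chain of length $N$. The formula keeps the shape found in \cite{NT25}, with $m$ integrations and one $m\times m$ determinant. The entries of the determinant are obtained from an $N\times N$ linear system built from the eigenvalue alone. In particular, a description of the spectrum by the zeroes of the eigenvalue \cite{XCYW} is enough to compute correlation functions in finite volume, a point also raised in \cite{NT25}. We then derive a finite sum form (Corollary~\ref{cor-sum}), a formula for the homogeneous chain (Theorem~\ref{th-hom}), a trace formula without any simplicity assumption (Proposition~\ref{prop-trace}), and form factors (Proposition~\ref{prop-ff}).

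The proof rests on two observations. First, a local operator is a product of $2m$ maps which remove or restore one site, and these maps act on SoV wave functions by at most one contour integral. This replaces the use of Bethe states. Second, a given boundary field admits four SoV bases. One of them handles the blocks with $\tilde m\ge0$ and another one those with $\tilde m\le0$, so that no scalar product between shifted bases is needed.

Several ideas come from elsewhere. The one-site maps are finite-size counterparts of the vertex operators of \cite{JKKKM,LP}, and a reflection of the heights is used in \cite{LP} to reach both signs of the charge in infinite volume. Contour integrals around the inhomogeneities appear in the SoV computation of \cite{NPT}. The iteration of difference operators by nested contours follows \cite{BC}. The reduction to an $m\times m$ determinant is a version of an identity for ratios of characteristic polynomials \cite{BOS,ASW}.

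Section~\ref{sec-model} recalls the model. Section~\ref{sec-sov} presents the SoV solution in a form suited to our purpose. In Section~\ref{sec-act} we compute the action of local operators on separate states. Section~\ref{sec-corr} contains the results on correlation functions, and Section~\ref{sec-concl} discusses their limits.

\section{The open XYZ chain: algebraic framework}\label{sec-model}

Our conventions are those of \cite{NT25}. We write $\theta_j=\theta_j(\cdot|\omega)$, $\vartheta_j=\theta_j(\cdot|2\omega)$, $\theta=\theta_1$, $\theta(a\pm b)=\theta(a+b)\theta(a-b)$ and $\Lambda=\pi\mathbb Z+\pi\omega\mathbb Z$. The only assumption on the crossing parameter is $2\eta\notin\Lambda$. The Hamiltonian is
\begin{equation}
H=\sum_{a\in\{x,y,z\}}\Big[\sum_{n=1}^{N-1}J_a\sigma_n^a\sigma_{n+1}^a+h_+^a\sigma_1^a+h_-^a\sigma_N^a\Big].
\end{equation}
With $(\theta_x,\theta_y,\theta_z)=(\theta_4,\theta_3,\theta_2)$ and $(\iota_x,\iota_y,\iota_z)=(1,-i,1)$, its coefficients are
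\[
J_a=\frac{\theta_a(\eta)}{\theta_a(0)},\qquad h_\pm^a=c_\pm^a\frac{\theta(\eta)}{\theta_a(0)},\qquad c_\pm^a=\iota_a\prod_{\ell=1}^3\frac{\theta_a(\alpha^\pm_\ell)}{\theta(\alpha^\pm_\ell)} .
\]
The six boundary parameters $\alpha_\ell^\pm\notin\Lambda$ are arbitrary. The eight-vertex R-matrix and the boundary matrices \cite{IK} are
\begin{gather*}
R(u)=\frac{2}{\theta_2(0)\vartheta_4(0)}\begin{pmatrix}\mathrm a&0&0&\mathrm d\\0&\mathrm b&\mathrm c&0\\0&\mathrm c&\mathrm b&0\\ \mathrm d&0&0&\mathrm a\end{pmatrix},\qquad
K^\pm(u)=\frac{\theta(2u)}{2\theta(u)}\Big[1+\sum_a c^a_\pm\frac{\theta(u)}{\theta_a(u)}\sigma^a\Big],\\
\begin{aligned}
\mathrm a&=\vartheta_4(\eta)\vartheta_4(u)\vartheta_1(u+\eta),&\quad \mathrm b&=\vartheta_4(\eta)\vartheta_1(u)\vartheta_4(u+\eta),\\
\mathrm c&=\vartheta_1(\eta)\vartheta_4(u)\vartheta_4(u+\eta),&\quad \mathrm d&=\vartheta_1(\eta)\vartheta_1(u)\vartheta_1(u+\eta).
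\end{aligned}
\end{gather*}
The matrix $K^+$ is unchanged if the $\alpha^+_\ell$ are permuted or if two of them change sign, and likewise for $K^-$. We call such a choice of parameters a \emph{labelling}. For a given labelling we set
\begin{equation}
g_\pm=\alpha_1^\pm+\alpha_2^\pm+\alpha_3^\pm,\qquad \kappa_\pm(x)=\prod_{\ell=1}^3\frac{\theta(\alpha_\ell^\pm-x)}{\theta(\alpha_\ell^\pm)} .
\end{equation}

We use the following standard properties, see \cite[Section 2]{NT25}. The matrices $R$ and $K^\pm$ satisfy the Yang--Baxter and reflection equations. With $\sP$ the permutation operator,
\begin{gather}
R(0)=\theta(\eta)\sP,\qquad R(-\eta)=\theta(\eta)(\sP-1),\qquad R(u)R(-u)=\theta(\eta\pm u),\label{R-prop}\\
K^\pm(u)K^\pm(-u)=\kappa_\pm(u)\kappa_\pm(-u),\qquad \tr_0\big[K^+_0(u+\eta)R_{01}(2u)\sP_{01}\big]=\theta(2u+2\eta)K^+_1(u).\label{K-prop}
\end{gather}
Under the shifts of $u$ by $\pi$ and $\pi\omega$, the matrices $R(u)$ and $K^\pm(u)$ are conjugated in one space by $\sigma^z$ and $\sigma^x$ respectively. In addition, $R(u)$ acquires the multipliers of $\theta(u+\eta/2)$ and $K^\pm(u)$ those of $\theta(u)^3$.

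For inhomogeneities $\xi=(\xi_1,\dots,\xi_N)$, the boundary monodromy and transfer matrices \cite{Skl} are
\begin{equation}
\begin{split}
U_0(x|\xi)&=R_{01}(-x-\xi_1)\cdots R_{0N}(-x-\xi_N)\,K_0^-(-x)\,R_{0N}(\xi_N-x)\cdots R_{01}(\xi_1-x),\\
t(x|\xi)&=\tr_0\big[K_0^+(\eta-x)\,U_0(x|\xi)\big].
\end{split}
\end{equation}
These are $\mathcal U_-(\lambda)$ and $\mathcal T(\lambda)$ of \cite{NT25} at $\lambda=\eta/2-x$. The operators $t(x)$ commute, and $t(\eta-x)=t(x)$. At $\xi=0$,
\begin{equation}\label{H-t}
H=-\frac{\theta(\eta)}{\theta'(0)}\,\frac{t'(0)}{t(0)}+\text{const}.
\end{equation}
An eigenvalue $\tau(x)$ of $t(x)$ is called \emph{simple} if its joint generalised eigenspace is one-dimensional. This is the case for every non-degenerate level of $H$. We then write $\moy{O}_\tau=\bra\tau O\ket\tau/\langle\,\tau\,|\,\tau\,\rangle$, with $\bra\tau$ and $\ket\tau$ the left and right eigenvectors.

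We shall need the functions
\begin{gather*}
\sA(x)=\kappa_-(x)\prod_{n=1}^N\theta(x-\eta\pm\xi_n),\qquad \bA(x)=\frac{\theta(2x-2\eta)}{\theta(2x-\eta)}\kappa_+(x)\sA(x),\qquad \varphi(x)=\theta(2x)\theta(2x-2\eta),\\
q(x,y)=q_x(y)=\theta(x-y)\theta(x+y-\eta),\qquad B(x|z)=\prod_n q(x,z_n),\qquad V(z)=\prod_{j<n}q(z_j,z_n).
\end{gather*}
Let $\mathcal Z=\{0,\frac\pi2,\frac{\pi\omega}2,\frac{\pi+\pi\omega}2\}$. We put $\chi_\zeta(a)=1$ for $\zeta=0,\frac\pi2$, and $\chi_\zeta(a)=e^{-ia}$ for the other two $\zeta\in\mathcal Z$. The points $\pm\xi_n$ and the points of $\mathcal Z$ are called \emph{nodes}. We say that $\xi$ is \emph{generic} if the $2N+4$ nodes are distinct modulo $\Lambda$, no two of them differ by $\eta$ modulo $\Lambda$, and $\kappa_+\kappa_-$ does not vanish at any $\pm\xi_n$. We assume $\xi$ generic in Sections~\ref{sec-sov} and~\ref{sec-act}.

\section{Separation of variables in the Vertex-IRF framework}\label{sec-sov}

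\subsection{The gauge vectors}

For $y=(y_1,y_2)^t\in\mathbb C^2$ let $\bar y=(y_2,-y_1)$. The vector $Y(a)=(\vartheta_2(a),\vartheta_3(a))^t$ is even in $a$, and
\begin{equation}\label{YY}
\bY(a)Y(b)=\theta\big(\tfrac{a+b}2\big)\theta\big(\tfrac{a-b}2\big),\quad Y(a+\pi)=-\sigma^zY(a),\quad Y(a+\pi\omega)=e^{-ia-i\pi\omega/2}\sigma^xY(a).
\end{equation}
We use the following known relations \cite{Bax,FN}, \cite[Section 3]{NT25}:
\begin{align}
\bY(a)_0\,\bY(a+u+\eta)_1\,R_{01}(u)&=\theta(u+\eta)\,\bY(a+\eta)_0\,\bY(a+u)_1,\label{V1}\\
\bY(a-u)_1\,R_{01}(u)\,Y(a)_0&=\theta(u)\,Y(a+\eta)_0\,\bY(a-u-\eta)_1,\label{V2}\\
\bY(g_\pm-x)\,K^\pm(-x)&=\kappa_\pm(x)\,\bY(g_\pm+x),\label{K1}\\
\bY(a+x)\,K^-(-x)\,Y(a-x)&=\theta(2x)\,\mathsf b(a).\label{K2}
\end{align}
The first two are the transposed and the crossed forms of the highest component of the Vertex-IRF relation. The last two give entries of the gauged K-matrices. The function $\mathsf b(a)$ does not depend on $x$, and it vanishes only if $a+g_-\in2\Lambda$ for some labelling of $K^-$.

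Let $\mathcal P_d$ be the space of homogeneous polynomials of degree $d$ in the two components of $Y(2x-\eta)$. It is the $(d+1)$-dimensional space of entire functions which are invariant under $x\to\eta-x$ and have the multipliers of $\theta(x-\eta/2)^{2d}$. Since $q(x,y)=\bY(2x-\eta)Y(2y-\eta)$, the Lagrange, Vandermonde and Cauchy formulae hold with $q(x,y)$ in place of $x-y$.

For a \emph{gauge} $g\in\mathbb C$ and a signed permutation $z$ of $\xi$, we define
\[
\bra{g;z}=\bigotimes_{n=1}^N\bY\big(g+(n-1)\eta-z_n\big),\qquad \bra{g;-x,z}=\bY(g+x)_0\otimes\bra{g+\eta;z}.
\]

\begin{lemma}\label{lem-U}
The covector $\bra{g;-x,z}U_0(x|z)$ vanishes at $x=\eta-z_n$, $1\le n\le N$, and
\begin{equation}\label{B-el}
\bra{g;-x,z}\,U_0(x|z)\,Y(g-x)_0=\theta(2x)\,\mathsf b(g+N\eta)\,B(x|z)\,\bra{g-\eta;z}.
\end{equation}
For $\zeta\in\mathcal Z$, the matrix $U_0(\zeta|z)$ acts on the auxiliary space only, and
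\begin{equation}\label{U-half}
\bY(a+\zeta)\,U_0(\zeta|z)=\sA(\zeta)\,\chi_\zeta(a+N\eta+g_-)\,\bY(a-\zeta).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{V1}, the first $N$ factors of $U_0$ transform $\bra{g;-x,z}$ into
\[
\prod_n\theta(\eta-x-z_n)\ \bra{g;z}\otimes\bY(g+N\eta+x)_0 .
\]
This gives the zeroes. Applying \eqref{V2} to the last $N$ factors and then \eqref{K2} gives \eqref{B-el}. If $g=-N\eta-g_-$, we may instead continue with \eqref{K1} and \eqref{V1}, and we find $\bra{g;-x,z}U_0(x|z)=\sA(x)\bra{g;x,z}$.

For the four points of $\mathcal Z$ let $\sigma_\zeta=1,\sigma^z,\sigma^x,\sigma^y$. Then $K^-(-\zeta)$ is a multiple of $\sigma_\zeta$. By quasi-periodicity and \eqref{R-prop}, so is $R_{0n}(-\zeta-z_n)(\sigma_\zeta)_0R_{0n}(z_n-\zeta)$, and hence so is $U_0(\zeta|z)$. By \eqref{YY}, $\bY(a+\zeta)\sigma_\zeta$ is a constant multiple of $\chi_\zeta(a)\bY(a-\zeta)$. The constant in \eqref{U-half} is fixed by the case $a=-N\eta-g_-$ computed above.
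\end{proof}

\subsection{The SoV wave functions}

To a vector $\psi\in(\mathbb C^2)^{\otimes N}$ we attach a vector $\psi(z)$ for each signed permutation $z$ of $\xi$. We put $\psi(\xi)=\psi$ and
\[
\psi(\dots,z_{n+1},z_n,\dots)=\frac{\sP_{n,n+1}R_{n,n+1}(z_{n+1}-z_n)}{\theta(z_{n+1}-z_n+\eta)}\psi(z),\qquad
\psi(\dots,-z_N)=\frac{K^-_N(-z_N)}{\kappa_-(z_N)}\psi(z).
\]
This is the usual construction of the boundary qKZ theory \cite{Che}. It is consistent by unitarity and by the Yang--Baxter and reflection equations. The same equations show that $\psi\mapsto\psi(z)$ intertwines $U_0(x|\xi)$ with $U_0(x|z)$.

A prime on $z$, $\psi$, $\Psi$, $U$ or $\sA$ will refer to the chain formed by the sites $2,\dots,N$. Moving $z_1$ to the last site, reflecting it and moving it back gives
\begin{equation}\label{flip}
\psi(-z_1,z')=\frac{U_1'(z_1|z')}{\sA'(z_1)}\,\psi(z).
\end{equation}
The \emph{wave function} of $\psi$ in the gauge $g$ is
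\[
\Psi(z)=\Psi_g[\psi](z)=\bra{g;z}\,\psi(z).
\]
By \eqref{V1} it is symmetric in $z$, so we regard it as a function on the $2^N$ points $z_n=\pm\xi_n$. By \eqref{B-el}, its values are the components of $\psi$ along the pseudo-eigenstates of the gauged $B$-operator, as in \cite{FN}. We write $\sigma_nz$ for $z$ with $z_n$ replaced by $-z_n$, and we put
\begin{equation}\label{gamma}
\gamma=g+(N-1)\eta+g_-,\qquad \Psi^{z_n}(z)=\Psi(\sigma_nz),\qquad \Psi^\zeta(z)=\chi_\zeta(\gamma)\Psi(z)\quad(\zeta\in\mathcal Z).
\end{equation}

\begin{lemma}\label{lem-int}
For $y\in\mathbb C^2$, let $M_y(x)=\bra{g-\eta;-x,z}\,U_0(x|z)\,\big(y\otimes\psi(z)\big)$. Then
\begin{equation}\label{interp}
M_y(x)=-\theta'(0)\,\theta(2x)B(x|z)\sum_{u\in\{z_1,\dots,z_N\}\cup\mathcal Z}\Psi^u(z)\,\Res_{v=u}\frac{\sA(v)\;\bY(2v-x-g+\eta)\,y}{\theta(v-x)\,\theta(2v)\,B(v|z)} .
\end{equation}
\end{lemma}

\begin{proof}
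We first show that, for each $u$ in the sum,
\begin{equation}\label{node-val}
M_y(u)=\sA(u)\,\Psi^u(z)\ \bY(g-\eta-u)\,y .
\end{equation}
For $u\in\mathcal Z$ this is \eqref{U-half}. For $u=z_1$, we have
\begin{equation}\label{U-z1}
U_0(z_1|z)=\theta(\eta)\,R_{01}(-2z_1)\,\sP_{01}\,U_1'(z_1|z'),
\end{equation}
and \eqref{V1} gives $\bra{g-\eta;-z_1,z_1,z'}R_{01}(-2z_1)\sP_{01}=\theta(\eta-2z_1)\bra{g-\eta;z_1,-z_1,z'}$. Then \eqref{node-val} follows from \eqref{flip} and $\sA(z_1)=\theta(\eta)\theta(\eta-2z_1)\sA'(z_1)$. It holds for the other $z_n$ because $M_y$ is symmetric in $z$.

Now take $y=Y(a-x)$ with $a$ generic, and let $\delta=(a-g+\eta)/2$. The function
\[
f(x)=\frac{M_{Y(a-x)}(x)}{\theta(2x)B(x|z)}
\]
has the multipliers of $\theta(x-\delta)/\theta(x)$. By Lemma~\ref{lem-U}, its only poles are simple poles at the points $u$. The residues of the elliptic function $v\mapsto f(v)\theta(v-x+\delta)/\theta(v-x)$ add up to zero, so that
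\[
f(x)=-\frac{\theta'(0)}{\theta(\delta)}\sum_u\Res_{v=u}f(v)\frac{\theta(v-x+\delta)}{\theta(v-x)} .
\]
We insert \eqref{node-val} and use the following consequence of \eqref{YY}:
\[
\theta(v-x+\delta)\,\bY(g-\eta-v)Y(a-v)=\theta(\delta)\,\bY(2v-x-g+\eta)Y(a-x).
\]
This proves \eqref{interp} for $y=Y(a-x)$, and these vectors span $\mathbb C^2$.
\end{proof}

Let us evaluate $M_y$ directly at $z_1=\xi_1$, $x=\xi_1+\eta$. There $U_0=R_{01}(-x-\xi_1)\,U_0'\,R_{01}(-\eta)$. The first factor transforms the covector into $-\theta(2\xi_1)\,\bY(g-x)_1\otimes\bra{g;-x,z'}$. For the last factor we use $\bY(a)_1(\sP-1)(y\otimes e)=-(\bar ye)\,Y(a)$. Then \eqref{B-el} gives
\begin{equation}\label{contr}
M_y(x)=\theta(\eta)\theta(2\xi_1)\,\theta(2x)B(x|z')\ \mathsf b\big(g+(N-1)\eta\big)\ \Psi'_{g-\eta}[\bar y_1\psi](z'),\qquad x=\xi_1+\eta,
\end{equation}
where $\bar y_1\psi$ is the contraction of the first site of $\psi$ with $\bar y$.

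Suppose that
\begin{equation}\label{nondeg}
\mathsf b(g+j\eta)\ne0\qquad\text{for all }j\in\mathbb Z,
\end{equation}
which holds for a dense set of $\alpha^-$. If $\Psi_g[\psi]=0$, then \eqref{interp} and \eqref{contr} give $\Psi'_{g-\eta}[\bar y_1\psi]=0$ for all $y$. By induction on $N$, the map $\psi\mapsto\Psi_g[\psi]$ is injective, hence bijective. Condition \eqref{nondeg} will not appear in our formulae for mean values.

\subsection{The transfer matrix spectrum and eigenstates}

By Lemma~\ref{lem-U}, $t(\zeta)=t(\eta-\zeta)$ is a scalar for $\zeta\in\mathcal Z$, and $t(0)=\bA(0)$. Moreover $t(x)$ has the multipliers of $\theta(x-\eta/2)^{2N+6}$. Hence, with $\tau_0=2^{-N}\tr t$, the entries of $t-\tau_0$ belong to $\varphi\,\mathcal P_{N-1}$. All eigenvalues therefore lie in the affine space $\mathcal S=\tau_0+\varphi\,\mathcal P_{N-1}$. This remains true for non-generic $\xi$ by continuity.

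Now let $g=g_+$. By \eqref{U-z1} and \eqref{K-prop},
\begin{equation}\label{t-z1}
t(z_1|z)=\theta(\eta)\theta(2\eta-2z_1)\,K_1^+(-z_1)\,U_1'(z_1|z').
\end{equation}
With \eqref{K1}, \eqref{flip} and the symmetry in $z$, this gives
\begin{equation}\label{t-node}
\Psi_g[t(z_n)\psi](z)=\bA(z_n)\,\Psi(\sigma_nz).
\end{equation}
By Lagrange interpolation we get, for any $\tau\in\mathcal S$,
\begin{equation}\label{t-act}
\Psi_g\big[(t(x)-\tau(x))\psi\big](z)=\varphi(x)\sum_{n=1}^N\frac{\bA(z_n)\Psi(\sigma_nz)-\tau(z_n)\Psi(z)}{\varphi(z_n)}\prod_{j\ne n}\frac{q(x,z_j)}{q(z_n,z_j)} .
\end{equation}
We recover the characterisation of \cite{FN,NT24}.

\begin{prop}\label{prop-sov}
Assume \eqref{nondeg} for $g=g_+$. A function $\tau\in\mathcal S$ is an eigenvalue if and only if
\begin{equation}\label{fusion}
\tau(\xi_n)\tau(-\xi_n)=\bA(\xi_n)\bA(-\xi_n),\qquad 1\le n\le N.
\end{equation}
Its right and left eigenvectors are unique up to scale. The right one has the wave function $\prod_nQ(z_n)$, and the left one is $\psi\mapsto\sum_zV(z)\prod_n\nu(z_n)\,\Psi(z)$, where
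\begin{equation}\label{TQ}
\tau(x)Q(x)=\bA(x)Q(-x)\quad(x=\pm\xi_n),\qquad \nu=\frac wQ,\qquad w=\frac\varphi\tau .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{t-act}, $\psi$ is an eigenvector if and only if $\tau(z_n)\Psi(z)=\bA(z_n)\Psi(\sigma_nz)$ for all $z$ and $n$. Since $\bA(\pm\xi_n)\ne0$, a non-zero solution exists exactly under \eqref{fusion}, and it is the stated product.

Next apply a functional $\Psi\mapsto\sum_zV(z)L(z)\Psi(z)$ to \eqref{t-act}. The ratio $V(z)/\prod_{j\neq n}q(z_n,z_j)$ does not depend on $z_n$, and the $N$ functions $\prod_{j\ne n}q(x,z_j)$ are linearly independent. The coefficient of $\Psi(z)$ therefore vanishes for all $x$ if and only if
\begin{equation}\label{left}
L(\sigma_nz)\,\frac{\bA(-z_n)}{\varphi(-z_n)}=L(z)\,\frac{\tau(z_n)}{\varphi(z_n)}\qquad\text{for all }n.
\end{equation}
The solution is $L=\prod_n\nu(z_n)$, up to scale.
\end{proof}

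Scalar products thus take the form
\begin{equation}\label{Z}
Z[f]=\sum_zV(z)\prod_nf(z_n)=\det_{1\le n,j\le N}\big[f(\xi_n)e_j(\xi_n)+f(-\xi_n)e_j(-\xi_n)\big],
\end{equation}
where $e_1,\dots,e_N$ is a basis of $\mathcal P_{N-1}$ such that $V(z)=\det e_j(z_n)$.

\section{Action of local operators on separate states}\label{sec-act}

\subsection{Removing and restoring one site}

Let $\mathcal C$ be the union of the positively oriented circles of radius $\varrho$ around the nodes. We take $\varrho$ so small that the corresponding closed discs and their translates by $\eta$ are pairwise disjoint modulo $\Lambda$.

Consider a function $Q$ which is holomorphic on these discs and on their opposites. We call it \emph{adapted} to the gauge $g$ if its only zeroes there are simple zeroes at some of the $\xi_n$, and if
\[
Q(-\zeta)=\chi_\zeta(\gamma)\,Q(\zeta)\qquad(\zeta\in\mathcal Z).
\]
For a shorter chain we keep the same discs, use its own $\gamma$, and allow zeroes only at its own inhomogeneities. We write $\ket Q$ for the wave function $\prod_nQ(z_n)$, and
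\begin{equation}\label{mu}
\mu(v)=\theta'(0)\,\frac{\sA(v)}{\theta(2v)}\,\frac{Q(-v)}{Q(v)} .
\end{equation}
The objects $\ket Q'$ and $\mu'$ are defined in the same way for the sites $2,\dots,N$. Finally, for a scalar function $f$ and a family of wave functions $\Xi_v$, we put
\[
\oint^*f(v)\,\Xi_v=\oint_{\mathcal C}\frac{dv}{2\pi i}\,f(v)\,\Xi_v-\sum_n\Big(\Res_{v=\xi_n}f(v)\Big)\,\Xi_{\xi_n},
\]
where the sum runs over those $\xi_n$ which are poles of $f$.

\begin{lemma}\label{lem-sum}
Let $Q$ be adapted, $\Psi=\ket Q$, and let $f$ be holomorphic on the discs. Then, with $u$ as in \eqref{interp},
\[
\theta'(0)\sum_u\Psi^u(z)\Res_{v=u}\frac{f(v)\sA(v)}{\theta(2v)B(v|z)}=\Big(\oint^*f(v)\mu(v)\,\ket{Q/q_v}\Big)(z).
\]
\end{lemma}

\begin{proof}
We have $\ket{Q/q_v}(z)=\Psi(z)/B(v|z)$, and $\Psi^u(z)=\Psi(z)Q(-u)/Q(u)$ whenever $Q(u)\neq0$. The residue theorem thus identifies the terms coming from $\mathcal Z$ and from the sites with $Q(\xi_n)\ne0$.

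Let $Q(\xi_n)=0$. If $z_n=-\xi_n$, the circle around $\xi_n$ cancels with the subtracted term, and both sides get zero from $u=z_n$. If $z_n=\xi_n$, the contour integral vanishes. The subtracted term then gives the term $u=z_n$, because
\[
-\Res_{v=\xi_n}\frac1{Q(v)}\cdot\Big(\frac{Q}{q_{\xi_n}}\Big)(\xi_n)=\frac1{\theta'(0)\theta(2\xi_n-\eta)}=\Res_{v=\xi_n}\frac1{q(v,\xi_n)} .\qedhere
\]
\end{proof}

\begin{prop}\label{prop-rules}
Let $\ell$ be any covector and $y$ any vector of $\mathbb C^2$. Put $\mathsf b=\mathsf b(g+(N-1)\eta)$, and consider the following four maps, with the indicated gauges at the source and at the target:
\[
\begin{array}{llll}
\text{(a)}\ \ \psi\mapsto\bY(g-\xi_1)_1\psi, & g\to g+\eta;\qquad & \text{(b)}\ \ \psi\mapsto\mathsf b\,\ell_1\psi, & g\to g-\eta;\\[2pt]
\text{(c)}\ \ \psi'\mapsto\mathsf b^{-1}\,Y(g-\xi_1)\otimes\psi', & g-\eta\to g; & \text{(d)}\ \ \psi'\mapsto y\otimes\psi', & g+\eta\to g.
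\end{array}
\]
They act on wave functions by linear operators which depend continuously on $\alpha^-$, also where $\mathsf b=0$. For $Q$ adapted at the source, and without zeroes in (a) and (b), these operators are given by
\begin{align*}
\text{(a)}\quad \ket Q&\mapsto Q(\xi_1)\,\ket Q',\\
\text{(b)}\quad \ket Q&\mapsto Q(\xi_1)\oint_{\mathcal C}\frac{dv}{2\pi i}\,\mu'(v)\,\frac{\ell\,Y(2v-\xi_1-g)}{\theta(v-\xi_1)}\ \ket{Q/q_v}',\\
\text{(c)}\quad \ket Q'&\mapsto-\mathsf n\,\ket{Q\,q_{\xi_1}},\\
\text{(d)}\quad \ket Q'&\mapsto\mathsf n\oint^*\mu'(v)\,q(v,-\xi_1)\,\frac{\bY(2v-\xi_1-g)\,y}{\theta(v-\xi_1)}\ \ket{Q\,q_{\xi_1}/q_v},
\end{align*}
where $\mathsf n^{-1}=\theta(\eta)\sA'(\xi_1)Q(-\xi_1)$. The functions on the right are adapted at the target, on discs of any smaller radius.
\end{prop}

\begin{proof}
The operator (a) is the restriction to $z_1=\xi_1$.

The operator (b) is obtained by equating \eqref{interp} and \eqref{contr} with $\ell=\bar y$. We evaluate it by Lemma~\ref{lem-sum}, using $q(\xi_1+\eta,\xi_1)=\theta(\eta)\theta(2\xi_1)$, $\bY y=-\ell Y$ and $\mu(v)=\mu'(v)\theta(v-\eta\pm\xi_1)$.

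By \eqref{flip}, the wave function of $y\otimes\psi'$ in the gauge $g$ is
\[
\Psi(\xi_1,z')=\bY(g-\xi_1)y\ \Psi'_{g+\eta}(z'),\qquad
\Psi(-\xi_1,z')=\frac{\bra{g;-\xi_1,z'}\,U_1'(\xi_1|z')\,(y\otimes\psi'(z'))}{\sA'(\xi_1)} .
\]
Note also that $\mathsf n\,Q(-\xi_1)\,q_{\xi_1}(-\xi_1)=-\theta(2\xi_1)/\sA'(\xi_1)$. For $y=Y(g-\xi_1)$, the first value is zero and the second is given by \eqref{B-el}. This is (c).

For general $y$, the second value is given by \eqref{interp} for the shorter chain in the gauge $g+\eta$, at $x=\xi_1$. By Lemma~\ref{lem-sum} it agrees with (d) at $z_1=-\xi_1$, since the circle around $\xi_1$ cancels with the term subtracted at $\xi_1$. At $z_1=\xi_1$, the factor $q_{\xi_1}(z_1)$ kills everything in (d) except this subtracted term. The latter equals $\bY(g-\xi_1)y\ \ket Q'$, as required.

All four operators have thus been written as finite sums with coefficients continuous in $\alpha^-$, and their evaluation on $\ket Q$ did not use \eqref{nondeg}. In the four cases $\gamma$ changes by $0,-2\eta,2\eta,0$. The last assertion follows, since $q_v(-\zeta)=\chi_\zeta(2\eta)\,q_v(\zeta)$.
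\end{proof}

\subsection{A generating family of local operators}

Let $m\le N$, and let $I,I'$ be subsets of $\{1,\dots,m\}$ with $|I|=s$ and $|I'|=m-s$. We write $I=\{i_1<\dots<i_s\}$ and $I'=\{i_{s+1}>\dots>i_m\}$, and we put
\[
g_n=g_++\eta\big(n-1-2\,\#\{i\in I:i<n\}\big),\qquad \bar g_n=g_+-\eta\big(n-1-2\,\#\{i\in I':i<n\}\big).
\]
Note that $g_{m+1}=\bar g_{m+1}$. A tensor product of rank one matrices $O=\bigotimes_{n=1}^my_n\ell_n$ is called \emph{admissible}, for the chosen labelling of $K^+$ and for such sets $I,I'$, if
\begin{equation}\label{adm}
\ell_n=\bY(g_n-\xi_n)\quad\text{for }n\notin I,\qquad y_n=Y(\bar g_n-\xi_n)\quad\text{for }n\notin I'.
\end{equation}
The other $m$ vectors and covectors are arbitrary.

To obtain a basis, let $\epsilon\in\{\pm1\}^m$ and $\beta_n=\alpha_2^++\alpha_3^++\eta\sum_{k<n}\epsilon_k$, and define
\[
\ell^\epsilon=\bigotimes_{n=1}^m\bY(\alpha_1^++\epsilon_n\beta_n-\xi_n),\qquad
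y^{\epsilon}_{(j)}=\bigotimes_{n=1}^mY\big(\alpha_1^+-\epsilon_n(\beta_n+2j\eta)-\xi_n\big).
\]
For a pair $\epsilon,\epsilon'$ put $\tilde m=\frac12\sum_n(\epsilon_n-\epsilon_n')$. Up to normalisation, the operators $y^{\epsilon'}_{(\tilde m)}\ell^\epsilon$ are the operators $\underline{\mathbf E}_m^{\boldsymbol{\epsilon'},\boldsymbol\epsilon}(\alpha,\beta)$ of \cite{NT25}. The dictionary is $\alpha\eta=-\alpha_1^+$ and $\beta\eta=\alpha_2^++\alpha_3^+$, with the indices $1,2$ replaced by $+,-$.

\begin{prop}\label{prop-basis}
Let $\xi$ be generic or zero. Each of the operators $y^{\epsilon'}_{(\tilde m)}\ell^\epsilon$ and $y^{\epsilon'}_{(0)}\ell^\epsilon$ is admissible, for the labelling $(\alpha_1^+,\alpha_2^+,\alpha_3^+)$ if $\tilde m\ge0$ and for the labelling $(\alpha_1^+,-\alpha_2^+,-\alpha_3^+)$ if $\tilde m\le0$. The $y^{\epsilon'}_{(0)}\ell^\epsilon$ form a basis of the operators on the first $m$ sites as soon as
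\begin{equation}\label{res}
\theta(\alpha_2^++\alpha_3^++j\eta)\ne0\qquad\text{for }|j|<m.
\end{equation}
For all but finitely many fields $h_+$, some labelling satisfies \eqref{res}.
\end{prop}

\begin{proof}
Let $\tilde m\ge0$, $I=\{n:\epsilon_n=-1\}$ and $I_0'=\{n:\epsilon_n'=1\}$. Then $|I|+|I_0'|=m-\tilde m$, and $y^{\epsilon'}_{(0)}\ell^\epsilon$ satisfies \eqref{adm} with $I_0'$ in place of $I'$. Add to $I_0'$ the $\tilde m$ largest elements of its complement. This does not change $\bar g_n$ at the remaining sites, so $y^{\epsilon'}_{(0)}\ell^\epsilon$ is admissible. If we add the $\tilde m$ smallest elements instead, the remaining $\bar g_n$ increase by $2\tilde m\eta$, so $y^{\epsilon'}_{(\tilde m)}\ell^\epsilon$ is admissible.

Changing the signs of $\alpha_2^+,\alpha_3^+,\epsilon,\epsilon'$ leaves both operators unchanged and reverses $\tilde m$. This settles the case $\tilde m\le0$.

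For fixed $\epsilon_1,\dots,\epsilon_{n-1}$, the two possible factors at site $n$ are independent if $\theta(\alpha_1^+-\xi_n)\theta(\beta_n)\ne0$, by \eqref{YY}. Hence the $\ell^\epsilon$ and the $y^\epsilon_{(0)}$ are bases under \eqref{res}. If \eqref{res} fails for all labellings, then all $\alpha_k^+\pm\alpha_l^+$, $k\ne l$, lie in a fixed finite set modulo $\Lambda$. This leaves finitely many fields.
\end{proof}

\subsection{Action of admissible operators}

Let $O$ be admissible. With $i=i_p$, and with $k$ running over $\{1,\dots,m\}$, we define
\[
f_p(v)=\begin{cases}
\displaystyle \ell_i\,Y(2v-\xi_i-g_i)\ \prod_{k<i}\theta(v-\xi_k)\prod_{k>i}\theta(v-\xi_k-\eta),&p\le s,\\[12pt]
\displaystyle \bY(2v-\xi_i-\bar g_i)\,y_i\ \prod_{k<i}\theta(v-\xi_k)\prod_{k>i}\theta(v-\xi_k+\eta),&p>s,
\end{cases}
\]
and
\begin{equation}\label{FO}
F_O(v)=\frac{\prod_{p}f_p(v_p)\ \prod_{p,k}\theta(v_p+\xi_k)}{\prod_{p<p'}\theta(v_p+v_{p'})\,\theta(v_p-v_{p'}-\eta)},\qquad
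\Delta=\prod_{k}\theta(2\xi_k)\prod_{j<k}\theta(\xi_k\pm\xi_j).
\end{equation}
Choose radii $\varrho\ge\varrho_1>\dots>\varrho_m>0$, and let $\mathcal C_p$ be the union of the circles of radius $\varrho_p$ around the nodes. We write
\[
\int_{(p)}f=\oint_{\mathcal C_p}\frac{dv_p}{2\pi i}\,f(v_p)\quad(p\le s),\qquad
\int_{(p)}f=\oint_{\mathcal C_p}\frac{dv_p}{2\pi i}\,f(v_p)+\sum_{l=1}^mf(\xi_l)\quad(p>s).
\]

\begin{theorem}\label{th-act}
An admissible operator $O$ acts on wave functions in the gauge $g_+$ by a linear operator $\widehat O$ which depends continuously on $\alpha^-$. For $Q$ adapted and without zeroes,
\begin{equation}\label{act}
\widehat O\,\ket Q=\frac{(-1)^s}{\Delta}\int_{(1)}\!\!\cdots\!\int_{(m)}F_O(v)\ \det_{1\le p,k\le m}\big[\Omega^0_k(v_p)\big]\ \Big|\,Q\prod_{k=1}^m\frac{q_{\xi_k}}{q_{v_k}}\,\Big\rangle .
\end{equation}
Here $\Omega^0_k(\xi_l)=\delta_{kl}$ at the discrete points, whereas on the contours
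\[
\Omega_k^0(v)=\frac{\mu(v)}{\mu(\xi_k)}\,\frac{\theta'(0)\,\theta(2\xi_k-\eta)}{q(\xi_k,v)} .
\]
\end{theorem}

\begin{proof}
We remove the sites $1,\dots,m$ in this order, by rule (b) on $I$ and rule (a) elsewhere. We then restore the sites $m,\dots,1$, by rule (d) on $I'$ and rule (c) elsewhere. The gauge is $g_n$ before site $n$ is removed and $\bar g_n$ after it is restored. The steps are therefore compatible with \eqref{adm}, and we end in the gauge $g_+$. The $s$ steps (b) involve the factors $\mathsf b(g_++(N-1-2j)\eta)$, $0\le j<s$, and the $s$ steps (c) involve their inverses. The product $\widehat O$ of the $2m$ operators thus represents $O$.

The $p$-th integration, over $v_p\in\mathcal C_p$, comes from site $i=i_p$. At each stage the current function is $Q$, multiplied by $q_{\xi_k}$ for the sites already restored and divided by $q_{v_p}$ for the variables already introduced. We collect the scalar factors of Proposition~\ref{prop-rules}.

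Each pair $p<p'$ gives $q(v_p,v_{p'})/q(v_p,-v_{p'})$. The factors which depend on the single variable $v=v_p$ are
\begin{align*}
&\frac{\mu(v)}{\prod_{k\le i}\theta(v-\eta\pm\xi_k)}\ \frac{\ell_iY(2v-\xi_i-g_i)}{\theta(v-\xi_i)}\ \prod_{k>i}\frac1{q(v,\xi_k)}\ \prod_{k}q(v,-\xi_k)&&(p\le s),\\
&\frac{\mu(v)}{\prod_{k\le i}\theta(v-\eta\pm\xi_k)}\ \frac{\bY(2v-\xi_i-\bar g_i)y_i}{\theta(v-\xi_i)}\ \prod_{k>i}\frac{q(\xi_k,-v)}{q(\xi_k,v)}\ \prod_{k\le i}q(v,-\xi_k)&&(p>s).
\end{align*}
Both expressions equal $\mu(v)f_p(v)\prod_k\theta(v+\xi_k)/q(v,\xi_k)$. The remaining constant is
\[
(-1)^{s+m}\prod_k\frac{\theta'(0)\,\theta(2\xi_k-\eta)}{\theta(2\xi_k)\,\mu(\xi_k)}\ \prod_{j<k}\frac{\theta(\xi_k+\xi_j-\eta)}{\theta(\xi_k+\xi_j)} .
\]
By the Cauchy formula
\[
\det\Big[\frac1{q(v_p,\xi_k)}\Big]=\frac{V(v)\prod_{j<k}q(\xi_k,\xi_j)}{\prod_{p,k}q(v_p,\xi_k)},
\]
the product of all scalar factors is $(-1)^s\Delta^{-1}F_O\det\Omega^0$.

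It remains to account for the terms subtracted in $\oint^*$ for $p>s$. The factor $F_O$ is regular at $v_p=\xi_l$, and $-\Res_{v=\xi_l}\Omega^0_k(v)=\delta_{kl}$. These terms are therefore the discrete parts of the $\int_{(p)}$.
\end{proof}

\section{On correlation functions}\label{sec-corr}

\subsection{The kernel attached to an eigenvalue}

In this subsection $\xi$ is either generic or zero, and \eqref{nondeg} is not assumed. For an even function $f$, seen locally as a function of $x^2$, let $\mathsf d_jf$ be its divided difference at $\xi_1^2,\dots,\xi_j^2$. At $\xi=0$ this is the coefficient of $x^{2j-2}$. We use the coordinates $\tau=\tau_0+\varphi\sum_ju_je_j$ on $\mathcal S$, and we put
\begin{equation}\label{E}
E_j(\tau)=\mathsf d_j\,\frac{\tau(x)\tau(-x)-\bA(x)\bA(-x)}{x^2},\qquad J(\tau)=\det_{1\le j,n\le N}\Big[\frac{\partial E_j}{\partial u_n}\Big].
\end{equation}
The $E_j$ are quadratic in $u$ and holomorphic in the parameters. For generic $\xi$, the system $E_1=\dots=E_N=0$ is equivalent to \eqref{fusion}. At a solution of this system, \eqref{Z} shows that $J\neq0$ if and only if $Z[w]\ne0$.

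\begin{lemma}\label{lem-J}
The system $E_1=\dots=E_N=0$ has finitely many solutions, and every eigenvalue is one of them. If $\tau$ is a simple eigenvalue, then $J(\tau)\ne0$.
\end{lemma}

\begin{proof}
Suppose that the quadratic parts of all $E_j$ vanish at $P=\sum_ju_je_j$. Then $P(x)P(-x)$ is divisible by $\prod_n(x^2-\xi_n^2)$. Thus $P$ has at least $N$ zeroes among the $\pm\xi_n$, counted with multiplicity, and $N$ more by the symmetry $x\to\eta-x$. Since its order is $2N-2$, we get $P=0$. The system has no solution at infinity, so it has finitely many solutions.

Call the parameters good if $\xi$ is generic and \eqref{nondeg} holds for $g_+$. Good parameters can be reached by an arbitrarily small change of $\xi$ and $\alpha^-$. For them, the solutions are exactly the eigenvalues, by Proposition~\ref{prop-sov}. By continuity, every eigenvalue is always a solution.

Let $\tau$ be simple. For nearby good parameters there is exactly one eigenvalue close to $\tau$, and it is simple. The pairing $Z[w]$ of its left and right eigenvectors is therefore non-zero. The perturbed system thus has exactly one solution near $\tau$, and this solution is non-degenerate. The multiplicity of an isolated solution is conserved under perturbation \cite[Chapter 5]{GH}. Hence $\tau$ has multiplicity one, that is, $J(\tau)\ne0$.
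\end{proof}

Let $\tau$ be a simple eigenvalue, and let $v$ and $\eta-v$ be different from $0$ and from the $\pm\xi_n$ modulo $\Lambda$. We define the kernel
\begin{equation}\label{G}
G(x,v)=\frac{\varphi(x)}{\tau(x)}\,\frac{P_v(x)}{q(x,v)},\qquad P_v\in\mathcal P_N,\quad P_v(v)=1,
\end{equation}
by the $N$ linear conditions
\begin{equation}\label{G-cond}
\begin{cases}G(\xi_n,v)+G(-\xi_n,v)=0,\quad 1\le n\le N,&\text{if $\xi$ is generic},\\ G(x,v)+G(-x,v)=O(x^{2N+2}),&\text{if }\xi=0.\end{cases}
\end{equation}
In both cases they can be written as
\begin{equation}\label{G-div}
\mathsf d_j\Big[\tau(x)\tau(-x)\,\frac{G(x,v)+G(-x,v)}{x^2}\Big]=0,\qquad1\le j\le N.
\end{equation}
Put $P_v(x)=B(x|\xi)/B(v|\xi)+q(x,v)\sum_na_ne_n(x)$. Then \eqref{G-div} is a linear system for the $a_n$, with matrix $\partial E_j/\partial u_n$. By Lemma~\ref{lem-J}, the kernel $G$ exists, is unique, and depends holomorphically on the parameters, also around $\xi=0$.

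\begin{lemma}\label{lem-det}
For generic $\xi$ and any $r\ge1$,
\begin{equation}\label{giambelli}
\det_{1\le p,k\le r}\Big[\frac{w(x_k)}{q(x_k,v_p)}\Big]\ \frac{Z\big[w\prod_kq_{x_k}/q_{v_k}\big]}{Z[w]}=\det_{1\le p,k\le r}\big[G(x_k,v_p)\big].
\end{equation}
\end{lemma}

\begin{proof}
We may take the $v_p$ in general position. By the Cauchy formula, the left-hand side equals, up to a factor independent of the $x_k$,
\[
\sum_zV(x_1,\dots,x_r,z_1,\dots,z_N)\prod_{y\in\{x_1,\dots,x_r,z_1,\dots,z_N\}}\frac{w(y)}{\prod_pq(y,v_p)} .
\]
As a function of $x_1$, it has the form $w(x_1)P(x_1)/\prod_pq(x_1,v_p)$ with $P\in\mathcal P_{N+r-1}$. Its values at $x_1=\xi_n$ and $x_1=-\xi_n$ add up to zero, because the summand is antisymmetric in $x_1$ and $z_n$.

A function with these two properties is determined by its residues at $v_1,\dots,v_r$. Indeed, if they vanish, it belongs to $w\,\mathcal P_{N-1}$, and it is then zero since $Z[w]\ne0$. The left-hand side is thus a linear combination of the $G(x_1,v_p)$. The same holds for each $x_k$, and by antisymmetry it is a multiple of $\det[G(x_k,v_p)]$. The multiple residue at $x_k=v_k$, $1\le k\le r$, shows that the factor is $1$.
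\end{proof}

\subsection{Finite size elementary blocks}

We can now state the main result.

\begin{theorem}\label{th-main}
Let the six boundary parameters be arbitrary, let $\xi$ be generic, and let $\tau$ be any simple eigenvalue of the transfer matrix. Then, for every $m\le N$ and every admissible operator $O$,
\begin{equation}\label{main}
\moy O_\tau=\frac{(-1)^s}{\Delta}\int_{(1)}\!\!\cdots\!\int_{(m)}F_O(v)\ \det_{1\le p,k\le m}\big[\Omega_k(v_p)\big].
\end{equation}
The functions $F_O$ and $\Delta$ are given by \eqref{FO}. We have $\Omega_k(\xi_l)=\delta_{kl}$ at the discrete points, and
\[
\Omega_k(v)=\kappa_+(\xi_k)\,\mu(v)\,G(\xi_k,v)
\]
on the contours, which are taken small enough. The function $\mu$ is
\begin{equation}\label{mu-tau}
\mu(v)=\theta'(0)\,\frac{\sA(v)}{\theta(2v)}\times
\begin{cases}
\dfrac{\tau(v)}{\bA(v)}\sqrt{\dfrac{\bA(v)\bA(-v)}{\tau(v)\tau(-v)}}&\text{near $0$ and }\pm\xi_n,\\[12pt]
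\chi_\zeta\big(g_++g_-+(N-1)\eta\big)&\text{near }\zeta\in\mathcal Z\setminus\{0\},
\end{cases}
\end{equation}
the square root being equal to $1$ at the nodes. One may also define $\mu$ by \eqref{mu}, with any $Q$ which is adapted to $g_+$, has no zero on the discs and satisfies \eqref{TQ}.

By Proposition~\ref{prop-basis}, this gives all the $4^m$ elementary blocks, whatever their charge $\tilde m$.
\end{theorem}

\begin{proof}
Let $\rho(v)$ be the last factor in \eqref{mu-tau}. Near $0$ and $\pm\xi_n$ it satisfies $\rho(v)\rho(-v)=1$, and $\rho(0)=1$. Take $Q=\rho^{-1/2}$ near $0$. Near $\xi_n$ and near $\zeta\ne0$, take $Q(v)=1$ and $Q(-v)=\rho(v)$. This $Q$ is adapted, has no zero and satisfies \eqref{TQ}. It is therefore enough to prove the statement for a general such $Q$.

Under \eqref{nondeg}, Proposition~\ref{prop-sov} gives
\begin{equation}\label{mean}
\moy O_\tau=\frac1{Z[w]}\sum_zV(z)\prod_n\frac{w(z_n)}{Q(z_n)}\ \big(\widehat O\ket Q\big)(z).
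\end{equation}
The right-hand side depends on $Q$ only through $Q(-\xi_n)/Q(\xi_n)=\tau(\xi_n)/\bA(\xi_n)$. A simple eigenvalue and its projector are continuous in $\alpha^-$. So is $\widehat O$, and $Z[w]\ne0$ by Lemma~\ref{lem-J}. Hence \eqref{mean} holds for all $\alpha^-$.

We insert \eqref{act}. By \eqref{TQ}, $\theta'(0)\theta(2\xi_k-\eta)/\mu(\xi_k)=\kappa_+(\xi_k)w(\xi_k)$, so that
\[
\Omega^0_k(v)=\kappa_+(\xi_k)\,\mu(v)\,\frac{w(\xi_k)}{q(\xi_k,v)}
\]
on the contours. When all variables lie on the contours, Lemma~\ref{lem-det} turns $\det\Omega^0$ into $\det\Omega$. When $v_p=\xi_l$, the row $p$ and the column $l$ drop out of both determinants, and $q_{\xi_l}/q_{v_p}=1$. The lemma then applies to the remaining minor.
\end{proof}

\begin{rem}
For a block with $\tilde m=0$, the function $F_O(v)\prod_k\kappa_+(\xi_k)/\kappa_+(v_k)$ at $v_p=\lambda_p+\eta/2$ is, up to normalisation, the product of theta functions in \cite[Theorem 6.1]{NT25}. The blocks with $\tilde m\ne0$ have the same factorised form and the same number of integrations.
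\end{rem}

The integrals can be replaced by finite sums of residues at simple poles.

\begin{cor}\label{cor-sum}
In the setting of Theorem~\ref{th-main}, suppose that \eqref{TQ} is satisfied by
\begin{equation}\label{Q-theta}
Q(v)=\prod_{j=1}^{2L}\theta(v-r_j),\qquad 2\sum_jr_j=g_++g_-+(N-1)\eta .
\end{equation}
Suppose also that, modulo $\Lambda$, none of the points $r_j-n\eta$, $0\le n\le m$, is a node, and that two such points with different $j$ are distinct. Let $\mathcal R$ be the set of the points $r_j-n\eta$, $0\le n<m$, modulo $\Lambda$.

Then \eqref{main} holds with $\mu$ given by \eqref{mu} and with each $\oint_{\mathcal C_p}\frac{dv_p}{2\pi i}$ replaced by $-\sum_{u\in\mathcal R}\Res_{v_p=u}$, the operations being performed in the order $p=1,\dots,m$. Such a function $Q$ always exists with $L=N+2$.
\end{cor}

\begin{proof}
The function \eqref{Q-theta} is adapted, since $\theta(r+\zeta)/\theta(r-\zeta)=-\chi_\zeta(2r)$ for $\zeta\ne0$. We repeat the proof of Theorem~\ref{th-act}, but evaluate each integral before going to the next step.

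At each step, the current function is a ratio of theta products for which the sum of the zeroes minus the sum of the poles is $\gamma/2$. Now $\theta(2v)$ has the multipliers of $\theta(v)^4$, and the components of $Y(2v-a)$ have those of $\theta(v-a/2)^2$. It follows that each component of the integrands in rules (b) and (d) is elliptic. The contour integral is thus minus the sum of the residues outside the discs.

The points $\eta\pm\xi_n$ are not poles, because of the zeroes of $\sA'$ and because $q_{\xi_k}(z_k)=0$ for $z_k=\xi_k$. To locate the other poles, note that
\[
\frac1{q_u(v)}=\frac{\theta(u-\eta-v)}{\theta(u-v)}\cdot\frac1{\theta(u-\eta\pm v)} .
\]
The last factor is even in $v$ and drops out of $\mu$. Taking the residue at a root $u$ therefore replaces this root by $u-\eta$ in the next $\mu$. Hence all poles are simple and lie in $\mathcal R$. The rest of the proofs of Theorems~\ref{th-act} and~\ref{th-main} is unchanged.

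For the existence, the multiples of the functions \eqref{Q-theta} form a vector space of dimension $2L=2N+4$. On this space, any $2N+3$ vanishing conditions, counted with multiplicity, are independent. Consider the subspace defined by the $N$ linear conditions \eqref{TQ}. It has no common zero. For all but finitely many $u$, vanishing at both $u$ and $u-n\eta$ (doubly if these points coincide) imposes two independent conditions on it. A generic element thus satisfies the hypotheses.
\end{proof}

\begin{rem}
Suppose that the constraint $\sum_{\sigma,\ell}\epsilon^\sigma_\ell\alpha^\sigma_\ell=(N-2M-1)\eta$ of \cite{NT25} holds, with $\prod_{\sigma,\ell}\epsilon_\ell^\sigma=1$, and that $\tau$ has Bethe roots $\lambda_1,\dots,\lambda_M$. The $TQ$-equation shows that
\[
Q(v)=\prod_{j=1}^M\theta\big(v-\tfrac\eta2\pm\lambda_j\big)\prod_{\epsilon^\sigma_\ell=1}\theta(v-\alpha_\ell^\sigma)
\]
satisfies \eqref{TQ} and \eqref{Q-theta}. If its zeroes are in general position, the corollary expresses every block, including those missing in \cite{NT25}, as an $m$-fold sum over the Bethe roots, the inhomogeneities and the boundary strings $\alpha_\ell^+-n\eta$.
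\end{rem}

\subsection{The homogeneous chain}

Let $\xi=0$. The contour $\mathcal C_p$ now consists of four circles, around the points of $\mathcal Z$. For $p>s$, let $\Gamma_p$ be positively oriented circles around $0$, with distinct radii smaller than $\varrho_m$. We put $\widetilde{\mathcal C}_p=\mathcal C_p$ for $p\le s$ and $\widetilde{\mathcal C}_p=\mathcal C_p\cup\Gamma_p$ for $p>s$.

\begin{theorem}\label{th-hom}
Let $\tau$ be a simple eigenvalue of the homogeneous chain with arbitrary boundary parameters. For every admissible $O$,
\begin{equation}\label{hom}
\moy O_\tau=\frac{(-1)^s}{2^m\,\theta'(0)^{m^2}}\ \prod_{p=1}^m\oint_{\widetilde{\mathcal C}_p}\frac{dv_p}{2\pi i}\ F_O(v)\ \det_{1\le p,k\le m}\big[\Phi_k(v_p)\big],
\end{equation}
where, with $\mu$ as in \eqref{mu-tau} and $G$ as in \eqref{G}--\eqref{G-cond},
\[
\Phi_k(v)=\frac{\mu(v)}{(2k-1)!}\,\partial_x^{2k-1}G(x,v)\Big|_{x=0}\quad\text{on }\mathcal C_p,\qquad
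\Phi_k(v)=\frac{2}{\kappa_+(v)\,v^{2k}}\quad\text{on }\Gamma_p .
\]
\end{theorem}

\begin{proof}
We continue $\tau$ holomorphically to small $\xi$, and we continue $O$ by \eqref{adm}, keeping its arbitrary factors fixed. Since $\tau(0)=\bA(0)\ne0$, the square root in \eqref{mu-tau} is holomorphic on a fixed disc around $0$.

Apply \eqref{main} for small generic $\xi$. Inside this disc, the poles in $v_p$ are at the nodes and at the points $-v_{p'}$. Among the latter, $\mathcal C_p$ encloses exactly those with $p'>p$. We can therefore merge the circles around $0$ and the $\pm\xi_n$ into a single circle of fixed radius, successively for $p=1,\dots,m$, with decreasing radii.

Define $\Phi(v,x)=\frac12\mu(v)\,[G(x,v)-G(-x,v)]$ on $\mathcal C_p$. By \eqref{G-cond}, $\Omega_k(v)=\kappa_+(\xi_k)\Phi(v,\xi_k)$ there. On $\Gamma_p$ define
\[
\Phi(v,x)=\frac{2x}{\kappa_+(v)\,(v^2-x^2)} .
\]
The integrals over the $\Gamma_p$ then reproduce the discrete parts of the $\int_{(p)}$. Indeed, the poles at $v_p=-\xi_k$ are cancelled by the numerator of $F_O$. For two variables inside the $\Gamma$'s, the pole at $v_p+v_{p'}=0$ is cancelled by the determinant, whose two rows become proportional. Only the residues at $v_p=\xi_l$ remain. Hence
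\begin{equation}\label{near-hom}
\moy O_\tau=\frac{(-1)^s\prod_k\kappa_+(\xi_k)}{\Delta}\ \prod_p\oint_{\widetilde{\mathcal C}_p}\frac{dv_p}{2\pi i}\ F_O(v)\,\det\big[\Phi(v_p,\xi_k)\big].
\end{equation}
On these fixed contours, $\Phi(v,x)$ is odd in $x$ and jointly holomorphic in $(x,\xi)$ near zero. Therefore
\[
\frac{\det[\Phi(v_p,x_k)]}{\prod_kx_k\prod_{j<k}(x_k^2-x_j^2)}
\]
is holomorphic, with value $\det[\Phi_k(v_p)]$ at $x=\xi=0$. Finally, $\Delta$ divided by $\prod_k\xi_k\prod_{j<k}(\xi_k^2-\xi_j^2)$ tends to $2^m\theta'(0)^{m^2}$. This proves \eqref{hom}.
\end{proof}

\subsection{Degenerate eigenvalues and form factors}

We first recall why the spectrum is simple for generic parameters \cite{NT24}. When $\eta\to0$, we have $R(u)\to\theta(u)$. By \eqref{t-z1}, $t(\xi_n)/\theta(\eta)$ then tends to a non-zero multiple of $K^+(-\xi_n)K^-(-\xi_n)$ acting on site $n$. These $N$ operators generically have a simple joint spectrum. By analyticity, the spectrum is simple on an open dense set of $(\eta,\xi,\alpha^\pm)$.

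Now let $\tau$ be any eigenvalue of the homogeneous chain, and let $\Pi_\tau$ be the spectral projector onto its generalised eigenspace. For $\hat\tau\in\mathcal S$ close to $\tau$, let $\mathcal I_O(\hat\tau)$ be the right-hand side of \eqref{hom}, with $\tau$ replaced by $\hat\tau$ in \eqref{G}, \eqref{G-div} and \eqref{mu-tau}. Let $\mathcal E(\hat\tau)$ be the right-hand side of \eqref{H-t}, with $t$ replaced by $\hat\tau$.

\begin{prop}\label{prop-trace}
For admissible $O$, the function $J\,\mathcal I_O$ is holomorphic near $\tau$. For every entire function $f$,
\begin{equation}\label{trace}
\tr\big[\Pi_\tau\,f(H)\,O\big]=\Res_{\tau}\ \frac{f(\mathcal E)\,J\,\mathcal I_O\ du_1\wedge\dots\wedge du_N}{E_1\cdots E_N},
\end{equation}
where the right-hand side is the Grothendieck residue at $\tau$. In particular, the sum over $\tau$ gives $\tr[e^{-H/T}O]$ at any temperature $T$.
\end{prop}

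\begin{proof}
For nearby parameters, define $\mathcal I_O$ in the same way from \eqref{near-hom}. Let $\mathsf M$ be the matrix of the system \eqref{G-div}, so that $J=\det\mathsf M$. The $m\times m$ matrix in $\mathcal I_O$ has the form $X_0-X_1\mathsf M^{-1}X_2$, up to transposition, with holomorphic $X_i$. Its determinant multiplied by $J$ is the determinant of a block matrix with holomorphic entries. Thus $J\,\mathcal I_O$ is holomorphic in $\hat\tau$ and in the parameters.

Take nearby parameters with $\xi$ generic, with \eqref{nondeg} and with simple spectrum. The solutions of $E_1=\dots=E_N=0$ near $\tau$ are then the eigenvalues $\hat\tau$ near $\tau$, and they are non-degenerate. By \eqref{near-hom}, the sum of the residues at these points is $\sum f(\mathcal E(\hat\tau))\moy O_{\hat\tau}$.

Now let the parameters return to their original values. This sum tends to the left-hand side of \eqref{trace}, by continuity of the total spectral projector. It tends to the right-hand side by the continuity of residues \cite[Chapter 5]{GH}, since $\tau$ is an isolated solution by Lemma~\ref{lem-J}.
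\end{proof}

We finally consider two different eigenstates. Since two labellings of $K^+$ are needed to span the local operators, we want a normalisation which does not depend on the labelling. Put
\[
g_*=-g_--(N-1)\eta,\qquad \nu_*(x)=\frac{\theta(2x)\,\theta(2x-\eta)\,\theta\big(x+\frac{g_++g_*}2\big)}{\sA(x)} .
\]

\begin{prop}\label{prop-ff}
For generic $(\eta,\xi,\alpha^\pm)$, the eigenvectors can be normalised by $\langle\,g_*;\xi\,|\,\tau\,\rangle=1$ and $\langle\,\tau\,|\,\tau\,\rangle=1$. Let $\tau,\tilde\tau$ be two eigenvalues, with functions $Q,\tilde Q$ as in Theorem~\ref{th-main}, and let $\tilde w=\varphi/\tilde\tau$. Then, for admissible $O$ and with $\Omega^0$ built from $Q$,
\[
\bra{\tilde\tau}O\ket\tau=\frac{(-1)^s\,Z[\nu_*\tilde Q]}{\Delta\,Z[\nu_*Q]\,Z[\tilde w]}\int_{(1)}\!\!\cdots\!\int_{(m)}F_O(v)\,\det\big[\Omega_k^0(v_p)\big]\ Z\Big[\frac{\tilde w\,Q}{\tilde Q}\prod_{k=1}^m\frac{q_{\xi_k}}{q_{v_k}}\Big].
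\]
\end{prop}

\begin{proof}
When $\eta\to0$, the covector $\bra{g_*;\xi}$ tends to $\bigotimes_n\bY(g_-+\xi_n)$. For generic $K^+$, the vector $Y(g_-+\xi_n)$ is not an eigenvector of $K^+(-\xi_n)K^-(-\xi_n)$. Hence $\langle\,g_*;\xi\,|\,\tau\,\rangle\ne0$ generically.

Introduce an auxiliary matrix $K^+$ with parameters $a_1=(g_++g_*)/2$ and $a_2,a_3$ such that $a_2+a_3=(g_+-g_*)/2$. Its labellings $(a_1,a_2,a_3)$ and $(a_1,-a_2,-a_3)$ have the gauges $g_+$ and $g_*$. By \eqref{K1}, all wave functions in the gauge $g_*$ are constant. By \eqref{t-node} and \eqref{t-act}, $\bra{g_*;\xi}$ is then a left eigenvector of the auxiliary transfer matrix. At the points $\pm\xi_n$, its eigenvalue equals the function $\bA$ of the second labelling.

Solving \eqref{left} with the first labelling shows that $\bra{g_*;\xi}\psi$ is proportional to
\[
\sum_zV(z)\prod_n\nu_*(z_n)\,\Psi_{g_+}[\psi](z).
\]
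The constant cancels in the ratio $Z[\nu_*\tilde Q]/Z[\nu_*Q]$. The formula now follows from Proposition~\ref{prop-sov} and Theorem~\ref{th-act}.
\end{proof}

\section{Conclusion}\label{sec-concl}

We have computed all the elementary blocks of the finite open XYZ chain, with no relation between the two boundary fields and no restriction on the charge of the operator. The weight $F_O$ does not depend on the state, on the length of the chain or on the far boundary. These enter only through the product $\mu\,G$, which is determined by the parameters of the model and the eigenvalue.

Three limits should be kept in mind. First, for each $m$ there is a finite set of fields $h_+$ for which Proposition~\ref{prop-basis} does not guarantee a basis. For these fields our formulae still hold for all admissible operators, and the other mean values are obtained by a limit in $h_+$, in which they are continuous. Second, the values $2\eta\in\Lambda$, which include the XY chain, are excluded here, as they are in \cite{NT25}. Third, all our statements concern finite $N$. We have not studied the thermodynamic limit, which would require control of the linear problem \eqref{G-cond} for large $N$.

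\end{document}
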